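\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs,bm,enumitem}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathscr D}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\ep}{\varepsilon}
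\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\nil}{{\rm nil}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title[Nilpotent orbit theorem]{On the nilpotent orbit theorem\\ beyond normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the divisors along which the Hodge filtration of every complex polarized variation of Hodge structure extends to subbundles of the Deligne extensions. They are exactly the divisors with normal crossings in codimension one. Along an arbitrary divisor, we prove the nilpotent orbit theorem for abelian local monodromy, and an integrability criterion for local freeness whose exponent is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

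Schmid's nilpotent orbit theorem \cite{Sch73} describes how a variation of Hodge structure degenerates along a normal crossing divisor. Its central assertion is that the Hodge filtration extends to a filtration of the Deligne extension by subbundles. Deng \cite[Theorem A]{Den22} proved this for all complex polarized variations along a simple normal crossing divisor. In this paper we find all the divisors for which it is true.

Let $D=\sum D_i$ be any reduced divisor on a complex manifold $X$, and let $(V,\nabla,F^\bullet,Q)$ be a complex polarized variation of Hodge structure on $U=X\backslash D$. Write $j:U\to X$ for the inclusion. For a real multi-index $\ba=(\alpha_i)$, let $V_\ba\subset j_*V$ consist of the sections which, at the smooth points of $D$, lie in the Deligne extension whose residue along $D_i$ has eigenvalues in $[-\alpha_i,-\alpha_i+1)$. This is a coherent reflexive sheaf, and it is the usual Deligne extension wherever $D$ has normal crossings. Put $F^p_\ba:=j_*F^p\cap V_\ba$.

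\begin{thmx}\label{A}
For a reduced divisor $D$ on a complex manifold $X$, the following are equivalent.
\begin{enumerate}
\item $D$ has normal crossings in codimension one, that is, outside a closed analytic subset of codimension at least three in $X$.
\item For every open set $\Omega\subset X$, every complex polarized variation of Hodge structure on $\Omega\backslash D$ and every $\ba$ indexed by the components of $D\cap\Omega$, all the sheaves $F^p_\ba$ and $F^p_\ba/F^{p+1}_\ba$ are locally free.
\item Assertion {\rm (ii)} holds for the variations of rank two whose local monodromy at the smooth points of $D$ has finite order.
\end{enumerate}
\end{thmx}

Condition (i) holds, for example, for every normal hypersurface and for the cone over any nodal plane curve. In particular, $(X,D)$ need not be log canonical.

The implication (i)$\Rightarrow$(ii) comes from a nilpotent orbit theorem in which the divisor is arbitrary. Let $X$ be a sufficiently small ball about $0\in\bC^n$, and let $D_i=(f_i=0)$, $1\le i\le\ell$, be the branches of $D$ at $0$. If the monodromy group is abelian, the period mapping $\Phi$ is defined on
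\[
\tilde U:=\{(y,z)\in U\times\bC^\ell\mid e^{z_i}=f_i(y)\ \mbox{for all}\ i\}.
\]
It takes values in the period domain $\sD$, whose compact dual we denote by $\check\sD$. Write the monodromy around $D_i$ as $T_i=\exp(2\pi\ii R_i)$, with the eigenvalues of $R_i$ in $(\alpha_i-1,\alpha_i]$, and put $z\cdot R=\sum z_iR_i$. Let $\sigma_i\in[0,1)$ be the difference between the largest and the smallest eigenvalue of $R_i$.

\begin{thmx}\label{B}
Assume that the monodromy group on $U$ is abelian. After shrinking $X$, the following hold.
\begin{enumerate}
\item The map $\Psi:U\to\check\sD$ induced by $\exp(z\cdot R)\Phi(y,z)$ extends holomorphically to $X$.
\item For every complex submanifold $W\subset D_1\cap\dots\cap D_\ell$, the map $(z,w)\mapsto\exp(-z\cdot R)\Psi(w)$ from $\bC^\ell\times W$ to $\check\sD$ is horizontal.
\item There are $C,M>0$ such that $\exp(-z\cdot R)\Psi(0)\in\sD$ for every $z\in\bC^\ell$ with all $\Re z_i\le-C$, and such that, with $\delta:=1-\max_i\sigma_i$,
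\[
d_\sD\big(\exp(-z\cdot R)\Psi(0),\Phi(y,z)\big)\le C|y|^\delta\,\big|\log|y|\big|^M\quad\mbox{for all}\ (y,z)\in\tilde U.
\]
\end{enumerate}
\end{thmx}

Here $\ell$ may exceed $n$, in which case the orbit has more variables than $X$.

For arbitrary monodromy we have a criterion of Kawamata log terminal type. The numbers $\sigma_i$ are still defined. The curvature form $\ii\,\Theta$ of the Hodge metric on $\bigotimes_p\det F^p$ is semipositive, and we will see that its extension by zero is locally $\ii\,\partial\bar\partial\psi$ for a plurisubharmonic function $\psi$ on $X$.

\begin{thmx}\label{C}
Let the divisor and the monodromy be arbitrary. If the function
$e^{-\psi}\prod_i|f_i|^{-2\sigma_i}$
is integrable near $0$, then all the sheaves $F^p_\ba$ and $F^p_\ba/F^{p+1}_\ba$ are locally free near $0$. For no $c<1$ does the integrability of its $c$-th power suffice.
\end{thmx}

For normal crossing divisors the hypothesis of Theorem \ref{C} is automatic. For such divisors, Theorem \ref{A}.(ii) and Theorem \ref{B}.(i)--(ii) are due to Schmid \cite{Sch73} in the quasi-unipotent case and to Deng \cite{Den22} in general. Other proofs were given by Sabbah and Schnell \cite{SS22} in one variable, and, for the local freeness with unipotent monodromy, by Fujisawa \cite{Fuj22}. The distance estimate is proved in \cite{Den22,SS22} in one variable, and Deng remarks that the methods of \cite{SS22} extend to several. For unipotent real variations, estimates in several variables go back to Schmid and Deligne, see \cite[(1.15)]{CKS86}. All these results assume normal crossings. They do not simply descend from a resolution, since the pull-back of $V_\ba$ is in general not a Deligne extension.

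We prove Theorem \ref{B} by extending plurisubharmonic functions across $D$. The sufficiency in Theorem \ref{A} then follows from the theorem of L\^e and Saito \cite{LS84} on local fundamental groups. For the necessity, we start from a Schwarz triangle map and transplant it to an arbitrary non-nodal singularity. Theorem \ref{C} is proved by $L^2$-estimates and duality.

We end with an application. Koll\'ar \cite[Theorem 2.6]{Kol86} showed that higher direct images of canonical sheaves are locally free when the discriminant has normal crossings. For the divisors of Theorem \ref{A} their local structure is as follows.

\begin{corx}\label{D}
Let $g:Z\to X$ be a surjective morphism of smooth projective varieties, smooth outside a divisor $D\subset X$ with normal crossings in codimension one. Locally in the analytic topology, $R^mg_*K_{Z/X}$ is a direct sum of multiplier ideals $\mathcal J(\sum_i\beta_iD_i)$, where the $D_i$ are the branches of $D$ and $0\le\beta_i<1$. It is locally free if the local monodromies at the smooth points of $D$ are unipotent.
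\end{corx}

\section{Preliminary}

\subsection{Complex polarized variations of Hodge structure}
A \emph{variation} will mean a complex polarized variation of Hodge structure, as in \cite[\S2.1]{Den22}. Put $E^p=F^p/F^{p+1}$. There is a smooth orthogonal decomposition $V\simeq\bigoplus E^p$, and the Hodge metric $h$ equals $(-1)^pQ$ on $E^p$. We have $\nabla=\mathsf D+\theta+\theta^\dagger$, where $\mathsf D$ is the Chern connection of $\bigoplus E^p$ and $\theta=\sum\theta_jdt_j$ is the Higgs field. The maps $\theta_j:E^p\to E^{p-1}$ are holomorphic, and the curvature of $\mathsf D$ has coefficients
\[
\Theta_{j\bar k}=\theta_k^*\theta_j-\theta_j\theta_k^*.
\]
Thus the curvature of $\det F^p$ has coefficients $\tr(\theta_k^*\theta_j|_{E^p})$, and it is semipositive. The next lemma uses the device of Demailly and Skoda \cite{DS80}.

\begin{lem}\label{nak}
The bundles $E^p\otimes\det F^{p+1}$ and $(E^p)^*\otimes\det F^p$ are Nakano semipositive.
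\end{lem}
\begin{proof}
Put $b_j=\theta_j|_{E^{p+1}}$. The Nakano form of the first bundle, evaluated on vectors $u_1,\dots,u_n$ of $E^p$, is
\[
\Big|\sum_j\theta_ju_j\Big|^2+\sum_{j,k}\tr(b_k^*b_j)\langle u_j,u_k\rangle-\sum_{j,k}\langle b_k^*u_j,b_j^*u_k\rangle.
\]
For an orthonormal basis $(v_\mu)$ of $E^{p+1}$, put $w_\mu=\sum_jb_jv_\mu\otimes u_j$ and $w'_\mu=\sum_ju_j\otimes b_jv_\mu$. The last two sums are $\sum|w_\mu|^2$ and $\sum\langle w_\mu,w'_\mu\rangle$. Since $|w'_\mu|=|w_\mu|$, the form is nonnegative. The second assertion is the first one for the dual variation, as $\det V$ has zero curvature.
\end{proof}

\begin{lem}\label{flat}
Let $v=\sum v^p$ be the Hodge decomposition of a flat section. Then $\log|v|_h^2$ and all the functions $|v^p|_h^2$ are plurisubharmonic.
\end{lem}
\begin{proof}
We may work on a disk with coordinate $t$, and write the Higgs field as $\theta\,dt$. Then $\mathsf D_tv=-\theta v$ and $\mathsf D_{\bar t}v=-\theta^*v$, so that $\mathsf D_{\bar t}\mathsf D_tv=\theta\theta^*v$ and $\mathsf D_t\mathsf D_{\bar t}v=\theta^*\theta v$. The operators in the last two equations preserve the grading. Hence
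\[
\partial_t\partial_{\bar t}|v^p|^2=|\mathsf D_tv^p|^2+|\mathsf D_{\bar t}v^p|^2+|\theta v^p|^2+|\theta^*v^p|^2\ge0.
\]
Summing gives $\partial_t\partial_{\bar t}|v|^2=2|\theta v|^2+2|\theta^*v|^2$. As $\big|\partial_t|v|^2\big|\le(|\theta v|+|\theta^*v|)|v|$, the function $\log|v|^2$ is subharmonic as well.
\end{proof}

\subsection{Logarithmic growth}
For a local equation $f$ of $D$, put $L:=2+\big|\log|f|\big|$. We write $a\approx b$ if $C^{-1}L^{-M}b\le a\le CL^Mb$ for some $C,M>0$. Such constants may change from line to line. The following extension principle is standard; see \cite{Bru17} for its use with Hodge metrics.

\begin{lem}\label{psh}
Let $\varphi$ be plurisubharmonic on $U$. Suppose that $\varphi\le C\log L$ near each point of $D$ outside a closed analytic subset of codimension at least two in $X$. Then $\varphi$ extends to a plurisubharmonic function on $X$. In particular, it is locally bounded above on $X$.
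\end{lem}
\begin{proof}
Include $D_\sing$ in the exceptional subset. Near any other point we have $D=(t_1=0)$, and $\varphi+\ep\log|t_1|$ tends to $-\infty$ along $D$. Apply the maximum principle in $t_1$ and let $\ep\to0$. This shows that $\varphi$ is bounded above, so it extends there. Plurisubharmonic functions extend across analytic sets of codimension at least two \cite{GR56}.
\end{proof}

\subsection{Deligne extension}\label{sec:Del}
We denote by $H$ the space of multivalued flat sections of $V$. We use the following facts from \cite[\S2.2, Theorem A, and Step 1 in the proof of Proposition 3.3]{Den22}.

\begin{thm}\label{snc}
Let $X=\Delta^n$ and $D=(t_1\cdots t_\ell=0)$. For any variation on $U$:
\begin{enumerate}
\item the eigenvalues of the monodromy have modulus one;
\item the $F^p_\ba$ are subbundles of $V_\ba$;
\item for a fixed norm on $H$, one has $|v|_h\approx|v|$ near $0$, uniformly in $v\in H$, on each sector where $\arg t_1,\dots,\arg t_\ell$ are bounded.\qed
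\end{enumerate}
\end{thm}

For arbitrary $D$ we choose, locally on $X$, a log resolution $\pi:Y\to X$ which is a composite of blow-ups with smooth centers over $D_\sing$. We write $B=\sum B_j$ for the reduced simple normal crossing divisor $\pi^{-1}(D)$, and identify $Y\backslash B$ with $U$. The sheaves $V_\ba$ and $F^p_\ba$ are the reflexive hulls of the direct images of the corresponding bundles on $Y$, for any choice of indices along the exceptional divisors. They are therefore coherent.

\subsection{Period domain and period mapping}
The group $G=U(H,Q)$ acts transitively on $\sD$, and $d_\sD$ is the distance of an invariant hermitian metric. We write $|\cdot|_F$ for the Hodge norm of $F\in\sD$. An endomorphism $A$ of $H$ defines a tangent vector $[A]_F$ at $F\in\check\sD$, which is \emph{horizontal} if $AF^p\subset F^{p-1}$ for all $p$. The horizontal vectors form a ${\rm GL}(H)$-invariant holomorphic subbundle of $T_{\check\sD}$. By homogeneity there is $c>0$ such that for all $F\in\sD$ and $A\in{\rm GL}(H)$,
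\begin{equation}\label{near}
|A-1|_F\le c\quad\Longrightarrow\quad AF\in\sD\ \ \mbox{and}\ \ d_\sD(F,AF)\le c^{-1}|A-1|_F.
\end{equation}

For $F,F'\in\sD$, let $I=\sum I^k$ be the Hodge decomposition of the identity in the polarized Hodge structure $\Hom((H,F),(H,F'))$. Put
\[
\varrho(F,F'):=\sum_{k\ne0}|I^k|^2 .
\]
This is a variant, in two variables, of the exhaustion function of Griffiths and Schmid \cite{GS69}.

\begin{lem}\label{rho}
The function $\varrho$ is $G$-invariant and has the following properties.
\begin{enumerate}
\item If $\Phi,\Phi'$ are horizontal holomorphic maps to $\sD$, then $\varrho(\Phi,\Phi')$ is plurisubharmonic.
\item For each $F$, the function $\varrho(F,\cdot)$ is proper.
\item There is $c>0$ such that $c\,d_\sD^2\le\varrho\le c^{-1}d_\sD^2$ wherever $\min(\varrho,d_\sD)\le c$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma \ref{flat}. Write $F'=gF$ with $g\in G$. Then $|I^k|$ is the Hilbert--Schmidt norm of the component of degree $k$ of $g^{-1}$, both taken with respect to $F$. Moreover $\sum(-1)^k|I^k|^2=Q(I,I)=\dim H$, whence $|g^{-1}|_F^2\le\dim H+2\varrho$. Since $|\det g|=1$, this gives (ii). Finally, $\varrho(F,F')=0$ only if $F'=F$. The points near $F$ are $\exp(\xi)F$ with $\xi\in{\rm Lie}\,G$ small and without component of degree zero, and there $\varrho=|\xi|^2+O(|\xi|^3)$. Together with (ii) and homogeneity, this gives (iii).
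\end{proof}

\section{Nilpotent orbit theorem}

\subsection{Two results on abelian monodromy}\label{sec:ab}
We work in the setting of Theorem \ref{B}, and shrink $X$ when necessary. The meridians of the $D_i$ form a basis of $H_1(U,\bZ)$. Hence $\Phi$ is defined on $\tilde U$, and translating $z_i$ by $2\pi\ii$ replaces $\Phi$ by $T_i^{-1}\Phi$. The sections $\exp(-z\cdot R)v$, $v\in H$, are single valued, and they generate the Deligne extension at the smooth points of $D$. By Hartogs' theorem they identify $V_\ba$ with $\cO_X\otimes H$. In this trivialization the Hodge filtration is $\Psi$.

Let $R_i=S_i+N_i$ be the Jordan decomposition. All these operators commute. They are self-adjoint for $Q$, because $T_i\in G$ has eigenvalues of modulus one. Fix a hermitian norm on $H$ for which the joint eigenspaces of the $S_i$ are orthogonal.

\begin{lem}\label{norm}
We have $|\exp(-z\cdot N)v|_{\Phi(y,z)}\approx|v|$, uniformly for $(y,z)\in\tilde U$ and $v\in H$.
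\end{lem}
\begin{proof}
Translating $z_i$ by $2\pi\ii$ has the same effect on the left side as replacing $v$ by $\exp(2\pi\ii S_i)v$, which has the same norm as $v$. So it suffices to treat one value of $z$ for each $y$. Near the compact set $\pi^{-1}(0)$, cover $Y\backslash B$ by finitely many sectors, and choose a branch of $z$ on each. There $|z|=O(L)$, so $\exp(\pm z\cdot N)=O(L^M)$. Now apply Theorem \ref{snc}.(iii) on $Y$.
\end{proof}

\begin{proposition}\label{ab}
There is a decomposition $H=\bigoplus H^p$, stable under all $S_i$, with the following property. Put $F_0^p=\bigoplus_{q\ge p}H^q$ and $\mathfrak n=\bigoplus_{q<p}\Hom(H^p,H^q)$. Then $\Psi=(1+\Gamma)F_0$ for a holomorphic map $\Gamma:X\to\mathfrak n$, and
\[
\Gamma'(y,z):=\exp(-z\cdot S)\,\Gamma(y)\exp(z\cdot S)
\]
tends to $0$ on $\tilde U$ as $y\to0$.

Consequently $V_\ba$ has a frame $e_1,\dots,e_r$ such that each $F^p_\ba$ is spanned by a part of it, and
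\begin{equation}\label{frame}
\Big|\sum_kc_ke_k\Big|_h\approx\sum_k|c_k|\prod_i|f_i|^{-\beta_{k,i}}\qquad(c_k\in\bC),
\end{equation}
where $\beta_{1,i},\dots,\beta_{r,i}$ are the eigenvalues of $R_i$.
\end{proposition}
\begin{proof}
\step{Step 1: the flag $\Xi:=\exp(z\cdot N)\Phi=\exp(-z\cdot S)\Psi$ has a limit as $y\to0$.}
Fix $p$ and let $k$ be the rank of $F^p$. A generator of the line bundle $\det F^p_\ba:=(\bigwedge^kF^p_\ba)^{**}$ is a holomorphic map $g:X\to\bigwedge^kH$ which spans $\bigwedge^k\Psi^p$ at each point of $U$. Expand $g$ in a basis $(v_J)$ of joint eigenvectors of the $S_i$. Omit the coefficients that vanish identically, and extract from the others the largest power of each $f_i=e^{z_i}$. For a suitable $\bm c\in\bR^\ell$ we obtain
\[
\xi:=e^{\bm c\cdot z}\exp(-z\cdot S)g=\sum_Je^{\bm\gamma_J\cdot z}g_J(y)\,v_J,
\]
where no $g_J$ is divisible by any $f_i$, and $\bm\gamma_J\in\bR^\ell$ satisfy $\min_J\gamma_{J,i}=0$ for every $i$. The vector $\xi$ spans $\bigwedge^k\Xi^p$.

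The multivalued section $s=\exp(-z\cdot N)\xi$ is $e^{\bm c\cdot z}$ times a holomorphic generator of $\det F^p$. So $-\log|s|_h^2$ is single valued and plurisubharmonic on $U$. By Lemma \ref{norm}, $|s|_h\approx|\xi|$. Near a smooth point of $D$ at which no $g_J$ vanishes, $|\xi|$ is bounded below. Hence Lemma \ref{psh} applies, and $-\log|s|_h^2$ is bounded above near $0$. We conclude that
\[
|\xi|\ge C^{-1}L^{-M}\quad\mbox{near}\ 0.
\]
On the other hand, $\xi=\xi_0+O(|y|^\ep)$ for some $\ep>0$, where $\xi_0=\sum_{\bm\gamma_J=0}g_J(0)v_J$. Along a line through $0$ not contained in $D$, we have $L=O(|\log|y||)$. Therefore $\xi_0\neq0$.

Thus the Pl\"ucker coordinates of each $\Xi^p$ converge, and $\Xi$ tends to some $F_0\in\check\sD$, uniformly in the choice of $z$. Translating $z_i$ by $2\pi\ii$ replaces $\Xi$ by $\exp(-2\pi\ii S_i)\Xi$. So $F_0$ is stable under $\exp(2\pi\ii S_i)$. It is stable under $S_i$ as well, since $S_i$ is a polynomial in this operator.

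\step{Step 2: $\Psi$ extends.}
Choose a decomposition $H=\bigoplus H^p$ which splits $F_0$ and is stable under the $S_i$. The map $A\mapsto(1+A)F_0$ identifies $\mathfrak n$ with an open neighborhood of $F_0$ in $\check\sD$. By Step 1, $\Xi=(1+\Gamma')F_0$ for a holomorphic map $\Gamma':\tilde U\to\mathfrak n$ tending to $0$. Then $\Psi=(1+\Gamma)F_0$ with $\Gamma=\exp(z\cdot S)\Gamma'\exp(-z\cdot S)$, and $\Gamma$ is single valued because $\Psi$ is.

Decompose $\Gamma=\sum\Gamma_{\bm\nu}$ according to the joint eigenvalues $\bm\nu$ of the ${\rm ad}\,S_i$. Then
\begin{equation}\label{gnu}
|\Gamma_{\bm\nu}|=|\Gamma'_{\bm\nu}|\prod_i|f_i|^{\nu_i}\le C\prod_i|f_i|^{\nu_i},\qquad|\nu_i|\le\sigma_i<1.
\end{equation}
So $\Gamma$ extends holomorphically over the smooth points of $D$, and then over $X$.

Finally, take a basis $(v_k)$ of joint eigenvectors, each lying in some $H^p$, with $S_iv_k=\beta_{k,i}v_k$. Put $e_k=(1+\Gamma)v_k\in\cO_X\otimes H$. In the flat trivialization this section is $e^{-\bm\beta_k\cdot z}\exp(-z\cdot N)(1+\Gamma')v_k$. Hence \eqref{frame} follows from Lemma \ref{norm}.
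\end{proof}

\subsection{Proof of Theorem \ref{A}}
We first construct the counterexamples. In this subsection $p$ and $q$ are not Hodge indices. We use coordinates $(x,y,t)\in\bC\times\bC\times\bC^{n-2}$, and put $g:=y^p-x^q$.

\begin{lem}\label{nf}
Suppose that $D$ does not have normal crossings in codimension one. Then, in suitable coordinates centered at a suitable point, some union of branches of $D$ has a reduced equation $f$ of one of the following forms, with $p,q\ge2$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f=g$, and $1/p+1/q<1$;
\item $p$ and $q$ are coprime and, for some $m\ge1$, the function $f-g^m$ lies in the ideal generated by the monomials $x^iy^j$ with $pi+qj>mpq$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a point where $D_\sing$ is smooth of codimension two in $X$ and the Hessian of an equation of $D$ has rank two. There $D$ has normal crossings, by the Morse lemma with parameters. So the hypothesis provides a component $\Sigma$ of $D_\sing$, of codimension two, along which the Hessian has rank at most one.

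At a general point we may assume that $\Sigma=(x=y=0)$, and that $D$ is defined by a Weierstrass polynomial in $y$ whose degree $d\ge2$ is the multiplicity of $D$ along $\Sigma$. After moving the point along $\Sigma$, the discriminant is a power of $x$ times a unit. The roots are then convergent power series in $t$ and a root of $x$, and they are $O(|x|)$. We keep moving the point so that the leading coefficients below are units. There are three cases.

Suppose that some root involves a non-integral power of $x$. Write it as $\eta(x,t)+c(t)x^{q/p}+\cdots$, where $\eta$ is holomorphic and $q/p>1$ is the first non-integral exponent, in lowest terms. Take $(y-\eta)/c$ as the new coordinate $y$. The conjugates of the root become $\zeta x^{q/p}+\cdots$ with $\zeta^p=1$, and each $\zeta$ occurs the same number $m$ of times. The corresponding branch is of the form (b).

Suppose that all roots are holomorphic, and that two of them satisfy $\eta_1-\eta_2=2x^kc$ with $k\ge2$ and $c$ a unit. In the coordinate $(y-\frac12(\eta_1+\eta_2))/c$, these two branches are given by $y^2=x^{2k}$.

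In the remaining case the branches $(f_i=0)$ are smooth and pairwise transverse, and $d\ge3$ by the condition on the Hessian. Then $f_3=c_1f_1+c_2f_2$ with units $c_1,c_2$. In the coordinates $(c_1f_1,c_2f_2,t)$ these three branches are linear, and a linear change brings them to $y^3=x^3$.
\end{proof}

\begin{proposition}\label{ex}
Let $f$ be as in Lemma \ref{nf}, let $X$ be a small polydisk and let $D=(f=0)$. There are a variation of rank two on $X\backslash D$, with finite local monodromy at the smooth points of $D$, and a multi-index $\ba$, such that $V=F^0$ and $V_\ba/F^1_\ba$ is not locally free at $0$.
\end{proposition}
\begin{proof}
In case (a) put $m=a=b=1$. In case (b) choose $1\le a\le p-1$ with $aq\equiv-1\pmod p$, and define $b\ge1$ by $aq+bp=pq-1$. In both cases
\[
k:=pq-aq-bp\quad\mbox{satisfies}\quad0<k<pq,
\]
and $k=1$ in case (b). Fix rational numbers $\lambda,\kappa>0$ with $\lambda+2\kappa=k/pq$. Put $\Sigma=(x=y=0)$ and $w=y^p/x^q:X\backslash\Sigma\to\bP^1$. We cover $X\backslash\Sigma$ by
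\[
X_1=\{|w-1|<1/2\}\quad\mbox{and}\quad X_2=\{1/4<|w-1|\le\infty\}.
\]

\step{Step 1: a model on the complement of $(g=0)$.}
The model is a cone over a hypergeometric variation, of the kind studied in \cite{CHL05}. Consider the hypergeometric equation in $w$ with exponents
\[
\{0,a/p\}\ \mbox{at}\ 0,\qquad\{0,\lambda\}\ \mbox{at}\ 1,\qquad\{\kappa,\kappa+b/q\}\ \mbox{at}\ \infty.
\]
The exponent differences have sum $1-2\kappa<1$. By Schwarz's theorem \cite[Chapters V--VI]{Neh52}, there is a basis $u=(u_0,u_1)$ of solutions such that $u_1/u_0$ maps the upper half-plane onto a geodesic triangle in the unit disk, with angles $\pi a/p$, $\pi\lambda$, $\pi b/q$. The other branches are obtained by reflections. Hence $Q(u,u):=|u_0|^2-|u_1|^2$ is positive on every branch. The monodromy preserves the disk and has determinant of modulus one, so it preserves $Q$.

At each singular point, with local coordinate $\zeta$ and exponents $\mu<\mu'$, we can write
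\[
u=\zeta^\mu A_+(\zeta)v_++\zeta^{\mu'}A_-(\zeta)v_-,\qquad A_\pm(0)\ne0,
\]
with $A_\pm$ holomorphic. The vectors $v_\pm$ are $Q$-orthogonal, being eigenvectors of the local monodromy for distinct eigenvalues. The line of $v_+$ is a vertex of the triangle, so it lies inside the disk. We may thus assume $Q(v_\pm,v_\pm)=\pm1$.

Put $s_0=x^{-q\kappa}u(y^p/x^q)$. Note that
\[
w^{a/p}=y^ax^{-aq/p},\qquad x^{-q\kappa}w^{-\kappa}=y^{-p\kappa},\qquad w^{-b/q}=x^by^{-bp/q}.
\]
Therefore each branch of $s_0$ extends holomorphically across $(xy=0)\backslash\Sigma$, and $Q(s_0,s_0)$ remains positive. So $s_0$ is a single valued section of a flat bundle $(V_0,\nabla,Q)$ of rank two on $(g\ne0)$.

On $X_1$, the expansion at $w=1$ reads $s_0=A_+e_++A_-e_-$, with $e_+=x^{-q\kappa}v_+$ and $e_-=x^{-q\kappa}(w-1)^\lambda v_-$. The expansion is unique, so $e_\pm$ are single valued sections of $V_0$. With $\hat f=g^m/x^{mq}=(w-1)^m$, we have in this frame
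\begin{equation}\label{conn}
\nabla=d-q\kappa\frac{dx}{x}+\frac\lambda m\begin{pmatrix}0&0\\0&1\end{pmatrix}\frac{d\hat f}{\hat f},\qquad
Q=|x|^{-2q\kappa}\begin{pmatrix}1&0\\0&-|\hat f|^{2\lambda/m}\end{pmatrix}.
\end{equation}
The frame $e_\pm$ extends $V_0$ to a vector bundle $\cV_0$ on $X\backslash\Sigma$.

\step{Step 2: we move the poles to $D$.}
On $X_2$ we have $|g|\ge C^{-1}(|x|^q+|y|^p)$. After shrinking $X$ we may thus assume that $|f/g^m-1|<1/2$ on $X_2$. In particular $D\cap X_2=\varnothing$. Define a bundle $\cV$ on $X\backslash\Sigma$ as follows. On $X_2$ it is $\cV_0$. On $X_1$ it has a frame $e'_\pm$, in which $\nabla$ and $Q$ are given by \eqref{conn} with
\[
\hat f:=f/x^{mq};
\]
this is the meaning of $\hat f$ from now on. We glue by
\[
e'_+=e_+,\qquad e'_-=(f/g^m)^{\lambda/m}e_-,
\]
using the principal branch. The gluing respects $\nabla$ and $Q$. So $V:=\cV|_{X\backslash D}$ is a flat bundle with a flat hermitian form, and its local monodromy along $D\backslash\Sigma$ has finite order.

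Substitute $x=\xi^p$, $y=\eta^q$, and blow up $(\xi=\eta=0)$. We obtain a proper map $\varpi:X'\to X$, an action of $\mu_p\times\mu_q$ on $X'$, and an exceptional divisor $P\simeq\bP^1\times\Sigma$. The map $w=(\eta/\xi)^{pq}$ is holomorphic on $X'$ and defines open sets $X'_1,X'_2$ as before. On $X'_1$, the function $\xi$ is an equation of $P$, and $\hat f$ is holomorphic with $\hat f|_P=(w-1)^m$. On $X'_2$, the function $f/g^m$ is holomorphic and equals $1$ on $P$.

Extend the pull-backs of $\cV_0$ and $\cV$ to bundles $\bar\cV_0$ and $\bar\cV$ on $X'$. On $X'_1$ we use the frames $e_\pm$ and $e'_\pm$. On $X'_2$ we use $\tau^{-pq\kappa}$ times a flat frame, where $\tau$ is a local equation of $P$. These choices are compatible because $x^{-q\kappa}=\xi^{-pq\kappa}$. Both connections have the scalar residue $-pq\kappa$ along $P$. Since $f/g^m=1$ on $P\cap X'_2$, there is an equivariant identification
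\[
\bar\cV|_P=\bar\cV_0|_P .
\]
The section $s_0$ of $\bar\cV_0$ is invariant and vanishes nowhere. By the residue formula, $c_1(\bar\cV_0)=2pq\kappa[P]-\lambda[w=1]$. Its degree on $\bP^1\times\{t\}$ is $-2pq\kappa-pq\lambda=-k$. Thus on each such line we have an exact sequence
\begin{equation}\label{seq}
0\to\cO\xrightarrow{\ s_0\ }\bar\cV|_{\bP^1\times\{t\}}\to\cO(-k)\to0.
\end{equation}

\step{Step 3: the Hodge filtration.}
We claim that $s_0|_P$ extends to an invariant section $s$ of $\bar\cV$, after shrinking $X$. In case (a) we take $s=s_0$. In case (b) we have $k=1$, and \eqref{seq} gives
\[
R^1\varpi_*\big(\bar\cV(-\nu P)|_P\big)=0\quad\mbox{for all}\ \nu\ge1.
\]
As $\cO(-P)$ is $\varpi$-ample, $R^1\varpi_*\bar\cV(-\nu P)$ vanishes near $0$ for large $\nu$. By descending induction it vanishes for $\nu=1$. So $s_0|_P$ extends, and we average the extension over $\mu_p\times\mu_q$. This proves the claim. Being invariant, $s$ descends to a section of $\cV$.

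The function $|\tau|^{2pq\kappa}Q(s,s)$ is continuous near each point of $P$. On $X'_1$, with $\tau=\xi$ and $s=A'_+e'_++A'_-e'_-$, it equals $|A'_+|^2-|\hat f|^{2\lambda/m}|A'_-|^2$. On $P$ it agrees with the corresponding function for $s_0$, which is positive by Step 1, also where $w\in\{0,1,\infty\}$. Since $\varpi^{-1}(0)$ is compact, we may assume that it is positive everywhere. Then $Q(s,s)>0$ on $X\backslash D$, and $A'_+$ vanishes nowhere. As $Q$ has signature $(1,1)$, the filtration $F^0=V$, $F^1=\cO s$, $F^2=0$ defines a variation polarized by $-Q$. Griffiths transversality is automatic.

\step{Step 4: the filtration does not extend.}
Take all $\alpha_i=-\lambda/m$. The residue of $V_\ba$ then has eigenvalues $1$ and $\lambda/m$. So $V_\ba$ equals $\cV$ on $X_2$, and has the frame $fe'_+,e'_-$ on $X_1$. Since $A'_+$ is a unit, $F^1_\ba=\cO_X\cdot fs$.

Suppose that $V_\ba/F^1_\ba$ is free near $0$. Then there is $\phi_0:V_\ba\to\cO_X$ with $\phi_0(fs)=1$. Define $\phi:\cV\to\cO_{X\backslash\Sigma}$ by $\phi(v)=\phi_0(fv)$. It satisfies
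\begin{equation}\label{phi}
\phi(s)=1,\qquad\phi(e'_-)\in f\cO_{X_1}.
\end{equation}
For large $\nu$, the bundle $\bar\cV(-\nu P)$ is generated by global sections. The values of $\phi$ on these sections extend across $P$ by Hartogs' theorem. So $\phi$ is a meromorphic section of $\bar\cV^*$.

Assume that $\phi$ has a pole of exact order $\nu\ge1$ along $P$. Its leading term is a nonzero map $\bar\cV|_P\to\cO(\nu P)|_P$. By \eqref{phi} this map kills $s_0$. It also kills $e'_-$ at the points of $P\cap(w=1)$, because they lie in the closure of $(\hat f=0)\backslash P$. At these points $s_0,e'_-$ is a basis. By \eqref{seq}, we get on each line $\bP^1\times\{t\}$ a section of $\cO(k-\nu)$ with at least $pq$ zeros. Since $k<pq$, all these sections vanish, which is absurd. Hence $\phi$ is holomorphic on $\bar\cV$.

Now consider the $1$-form $\omega=\phi(\nabla s)$. By \eqref{conn} and \eqref{phi} it is holomorphic on $X\backslash\Sigma$, and hence on $X$. But the residue of $\varpi^*\omega$ along $P$ is $-pq\kappa\,\phi(s)=-pq\kappa\ne0$. This contradiction proves the proposition.
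\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (i). The main theorem of \cite{LS84} states that, under this hypothesis, the complement of $D$ in a sufficiently small ball about any point has abelian fundamental group. So Proposition \ref{ab} applies at every point of $D$, and its frame gives (ii). Clearly (ii) implies (iii).

If (i) fails, take the variation given by Lemma \ref{nf} and Proposition \ref{ex}, and restrict it to the complement of $D$. Put $\alpha_i=0$ on the branches of $D$ that do not occur in $f$. This does not change $V_\ba$ or $F^1_\ba$, so (iii) fails.
\end{proof}

\subsection{The nilpotent orbit and the distance estimate}
We return to the notation of \S\ref{sec:ab}. Theorem \ref{B}.(i) is contained in Proposition \ref{ab}.

\begin{proof}[Proof of Theorem \ref{B}.(ii)]
Let $\mathcal N$ be the pull-back by $\Psi$ of the quotient of $T_{\check\sD}$ by the horizontal subbundle. The horizontality of $\Phi=\exp(-z\cdot R)\Psi$ says that
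\[
d\Psi=\sum_i[R_i]_\Psi\frac{df_i}{f_i}
\]
as $\mathcal N$-valued forms. The left side is holomorphic on $X$. Taking residues shows that $[R_i]_\Psi$ vanishes in $\mathcal N$ at general points of $D_i$, and hence on all of $D_i$.

Now pull the identity back to the blow-up of $W$. Near a general point of the divisor $(\tau=0)$ over $W$, each $f_i$ is a power of $\tau$ times a unit. Contract with holomorphic vector fields that kill $\tau$, and set $\tau=0$. The right side vanishes, so $\Psi|_W$ is horizontal. Since the $R_i$ commute and the horizontal subbundle is ${\rm GL}(H)$-invariant, these two facts give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}.(iii)]
Put $\Phi_\nil(z)=\exp(-z\cdot R)\Psi(0)$ and $f=f_1\cdots f_\ell$.

\step{Step 1: an estimate away from a thin neighborhood of $D$.}
Let $\Gamma''=\exp(-z\cdot S)\Gamma(0)\exp(z\cdot S)$. We claim that $|\Gamma'-\Gamma''|\le C|y|^\delta$ on $\tilde U$. Consider the component of eigenvalue $\bm\nu$. If all $\nu_i\le0$, it is bounded by $C|\Gamma_{\bm\nu}(y)-\Gamma_{\bm\nu}(0)|\le C|y|$. Otherwise, by \eqref{gnu}, $\Gamma_{\bm\nu}$ is divisible by $\prod_{\nu_i>0}f_i$. Then $\Gamma''_{\bm\nu}=0$ and $|\Gamma'_{\bm\nu}|\le C\prod_{\nu_i>0}|f_i|^{1-\nu_i}\le C|y|^\delta$. This proves the claim.

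We have $\Phi_\nil=A\Phi$, where
\[
A=\exp(-z\cdot N)(1+\Gamma'')(1+\Gamma')^{-1}\exp(z\cdot N).
\]
By Lemma \ref{norm}, $|A-1|_\Phi\le C|y|^\delta L^M$. So \eqref{near} gives $c>0$ such that
\begin{equation}\label{fat}
|y|^\delta L^M\le c\quad\Longrightarrow\quad\Phi_\nil(z)\in\sD\ \ \mbox{and}\ \ d_\sD(\Phi_\nil,\Phi)\le C|y|^\delta L^M.
\end{equation}

\step{Step 2: the orbit lies in $\sD$.}
The $R_i$ are self-adjoint for $Q$, so $\exp(-z\cdot R)\in G$ for purely imaginary $z$. Hence $\Phi_\nil^{-1}(\sD)$ is a tube $\Omega+\ii\,\bR^\ell$, with $\Omega\subset\bR^\ell$ open. Fix $o\in\sD$. By part (ii) and Lemma \ref{rho}, the function $\varrho(o,\Phi_\nil(z))+|z|^2$ is a plurisubharmonic exhaustion of this tube. A connected pseudoconvex tube is convex \cite[Theorems 2.5.10 and 4.2.8]{Hor90}. Thus every connected component of $\Omega$ is convex.

Choose coordinates $y=(y',y_n)$ such that the $y_n$-axis is not in the tangent cone of $D$. Up to a unit, $f$ is then a Weierstrass polynomial in $y_n$ whose roots are bounded by $K|y'|$, for some $K\ge1$. Choose a unit vector $y'_0$ on whose line the discriminant does not vanish identically; if $n=1$, omit $y'$. For some $m$ and all small $t>0$, the roots $w_j(t)$ over $ty'_0$ are at mutual distance at least $t^m$. Put $\rho_t=\exp(-(\log t)^2)$ and
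\[
U_0=\big\{(ty'_0,y_n)\ \big|\ 0<t\le t_0,\ |y_n|\le2Kt,\ |y_n-w_j(t)|\ge\rho_t\ \mbox{for all}\ j\big\}.
\]
For small $t_0$, each slice of $U_0$ is a disk with disjoint small disks removed, and it contains the point $y_n=2Kt$. So $U_0$ is connected. On it we have $|y|\le Ct$ and $L\le C(\log t)^2$. By \eqref{fat}, for small $t_0$ the map $(\log|f_1|,\dots,\log|f_\ell|)$ sends $U_0$ into one component $\Omega_0$ of $\Omega$.

Let $\bm1_i$ be the $i$-th basis vector of $\bR^\ell$. The image of a point at distance $\rho_t$ from a root of $f_i$ is
\[
-(\log t)^2\,\bm1_i+O(|\log t|).
\]
Let $t\to0$. As $\Omega_0$ is open and convex, it is stable under translation by $-\bR_{\ge0}\bm1_i$. This holds for every $i$, so $\Omega_0\supset(-\infty,-C]^\ell$ for some $C$.

\step{Step 3: the maximum principle.}
After shrinking $X$, Step 2 shows that $\Phi_\nil$ defines a second variation on $U$, with the same flat bundle and polarization. The identity $I$ is a flat section of the variation of homomorphisms between the two. Lemma \ref{norm}, applied to both, gives $|I|^2\le CL^M$. By Lemmas \ref{flat} and \ref{psh}, $\log|I|^2$ is bounded above near $0$. So the plurisubharmonic function $\varrho(\Phi,\Phi_\nil)\le|I|^2$ on $U$ is bounded, and it extends to a plurisubharmonic function on $X$.

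A point $y\in U$ near $0$ lies in the disk $\{(y',w)\mid|w|\le2K|y|\}$. On its boundary, all the roots are at distance at least $K|y|$, so $L\le C|\log|y||$. By \eqref{fat} and Lemma \ref{rho}.(iii),
\[
\varrho(\Phi,\Phi_\nil)\le C|y|^{2\delta}\big|\log|y|\big|^{2M}
\]
on the boundary, and therefore at $y$. A second application of Lemma \ref{rho}.(iii) gives the distance estimate.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\pi:Y\to X$ and $B$ be as in \S\ref{sec:Del}, and let $t_j$ be local equations of the $B_j$. Proposition \ref{ab} applies at every point of $B$. Let $\cE$ be one of the hermitian bundles $E^p$, $(E^p)^*$, $\Hom(E^q,E^p)$ or $F^k\End(V)$. Locally on $Y$, it inherits a frame satisfying an estimate of the form \eqref{frame}, with the $t_j$ in place of the $f_i$.

For a real divisor $A=\sum a_jB_j$, let $\cP_A\cE$ be the sheaf on $Y$ of holomorphic sections of $\cE$ that are $O(\prod|t_j|^{-a_j-\ep})$ for all $\ep>0$. Put $\cP_{<A}\cE=\cP_{A-\ep B}\cE$ for small $\ep>0$. The frames show that these sheaves are locally free, that
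\[
(\cP_A\cE)^*=\cP_{<B-A}(\cE^*),
\]
and that $\cP_{<A}$ preserves the exactness of
\begin{equation}\label{end}
0\to F^{k+1}\End(V)\to F^k\End(V)\to\bigoplus_q\Hom(E^q,E^{q+k})\to0.
\end{equation}
We say that a smooth function $\varphi$ on $U$ has \emph{type $A$} if, locally on $Y$, we have $\varphi=\sum a_j\log|t_j|^2+O(\log L)$. The following is a form of Nadel's vanishing theorem.

\begin{lem}\label{van}
If $\varphi$ has type $A$ and $(\cE,he^{-\varphi})$ is Nakano semipositive on $U$, then $R^m\pi_*(K_Y\otimes\cP_{<B-A}\cE)=0$ for $m>0$.
\end{lem}
\begin{proof}
There is an effective exceptional divisor $A'$ such that $\cO(-A')$ is $\pi$-ample. Let $s'$ be its canonical section. After shrinking $X$, for a suitable metric on $\cO(A')$ and large $C$, the function $\chi=\log|s'|^2+\log|f|^2+C|y|^2$ is a potential on $U$ of a K\"ahler form $\omega$ on $Y$. All coefficients of its type are positive. By \eqref{frame}, for small $\ep>0$ the sheaf $K_Y\otimes\cP_{<B-A}\cE$ consists of the holomorphic $\cE$-valued $n$-forms on $U$ that are locally $L^2$ on $Y$ for the metric $he^{-\varphi-\ep\chi}$. The curvature of this metric is at least $\ep\omega$ in the sense of Nakano.

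Under this curvature bound, on any Stein open subset of $U$, every $\bar\partial$-closed $L^2$ form of type $(n,m)$ with $m>0$ is $\bar\partial$ of an $L^2$ form \cite[Th\'eor\`eme 4.1]{Dem82}. Consider the sheaves on $Y$ of $\cE$-valued $(n,\bullet)$-forms on $U$ which, together with their $\bar\partial$, are locally $L^2$ on $Y$. Applying the estimate to the complement of $B$ in small polydisks of $Y$, we see that they form a fine resolution of our sheaf. Applying it to the complement of $D$ in small balls of $X$, we see that the direct image of this resolution is exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $s_p$ generate $\det F^p_\ba$. By \eqref{frame}, applied at the smooth points of $D$, there are real numbers $c_{p,i}$ such that
\[
\psi_p:=-\log|s_p|_h^2+\sum_ic_{p,i}\log|f_i|^2
\]
is $O(\log L)$ near those points. By Lemma \ref{psh}, $\psi_p$ is plurisubharmonic on $X$. Its generic Lelong numbers along $D$ vanish, so $\ii\,\partial\bar\partial\psi_p$ has no mass on $D$. We take $\psi_p=0$ if $F^p$ is $0$ or $V$. We may then assume that $\psi=\sum\psi_p$.

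On $Y$, the section $s_p$ is meromorphic, with zeros and poles only on $B$. So $\psi_p$ has type $Z_p$ for an exceptional real divisor $Z_p$. Put
\[
J:=K_{Y/X}+B-\sum_pZ_p-\pi^*\sum_i\sigma_iD_i .
\]
By the openness theorem \cite{Ber15}, if $\varphi$ is plurisubharmonic and $e^{-\varphi}$ is integrable near $0$, then so is $e^{-(1+\ep)\varphi}$ for some $\ep>0$. Apply this to $\varphi=\psi+\sum\sigma_i\log|f_i|^2$ and compute the integral on $Y$. We find that all coefficients of $J$ along $B$ are positive. Let $\beta_i^-$ and $\beta_i^+$ be the smallest and the largest eigenvalue of $R_i$. The coefficient of $J$ along the strict transform of $D_i$ is $1-\sigma_i=1+\beta_i^--\beta_i^+$.

\step{Step 1: the Hodge filtration of $V_\ba$ splits.}
Let $q<p$. The weight $\varphi$ contains the two distinct summands $\psi_q$ and $\psi_{p+1}$, and its other summands are plurisubharmonic. By Lemma \ref{nak}, it makes $\Hom(E^q,E^p)$ Nakano semipositive. Lemma \ref{van} gives $R^1\pi_*\cP_{<J}\Hom(E^q,E^p)=0$. By \eqref{end}, $R^1\pi_*\cP_{<J}F^1\End(V)=0$.

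The endomorphism $\bigoplus p\cdot{\rm Id}_{E^p}$ is bounded, and $J$ has positive coefficients. By \eqref{end} for $k=0$, it lifts near $\pi^{-1}(0)$ to a section $\gamma$ of $\cP_{<J}F^0\End(V)$. At a smooth point of $D$ on $D_i$, write $\gamma e_k=\sum_lc_{lk}e_l$ in the frame of Proposition \ref{ab}. The growth condition on $\gamma$ reads
\[
-\ord_{D_i}c_{lk}+\beta_{l,i}-\beta_{k,i}<1-\sigma_i.
\]
So $\ord_{D_i}c_{lk}>-1$, and $\gamma$ preserves $V_\ba$. Since $\prod_p(\gamma-p)=0$, the eigensheaves $\cM^p$ of $\gamma$ satisfy $F^p_\ba=\bigoplus_{q\ge p}\cM^q$. Moreover, $\cM^p$ is identified with the sheaf of sections of $E^p$ that are $O(|f_i|^{-\beta_i^+}L^M)$ near the smooth points of $D$ on $D_i$, for each $i$.

\step{Step 2: each $\cM^p$ is locally free.}
We adapt the duality argument by which one proves that Kawamata log terminal singularities are Cohen--Macaulay, cf.\ \cite[Chapter 5]{KM98}. Put $A=Z_p+\pi^*\sum\beta_i^+D_i$ and
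\[
\cA:=\cP_AE^p\ \subset\ \cB:=\cP_{<A+J}E^p .
\]
Over $X\backslash D_\sing$ both sheaves equal $\cM^p$. Hence $\pi_*\cB\subset\cM^p$. Conversely, let $s$ be a local section of $\cM^p$. By Lemma \ref{nak}, $(E^p,he^{\psi_p})$ is Griffiths seminegative. So
\[
\log|s|_h^2+\psi_p+\sum\beta_i^+\log|f_i|^2
\]
is plurisubharmonic on $U$. By Lemma \ref{psh} it is locally bounded above on $X$, and therefore $s\in\pi_*\cA$. Thus $\pi_*\cA=\pi_*\cB=\cM^p$.

Apply Lemmas \ref{nak} and \ref{van} to $E^p$ with the weight $\psi-\psi_p-\sum\beta_i^-\log|f_i|^2$, and to $(E^p)^*$ with the weight $\psi_p+\sum\beta_i^+\log|f_i|^2$. We obtain
\[
R^m\pi_*\cB=0\quad\mbox{and}\quad R^m\pi_*(K_Y\otimes\cA^*)=0\qquad(m>0).
\]
The composite $\cM^p\to R\pi_*\cA\to R\pi_*\cB\simeq\cM^p$ is the identity, so $\cM^p$ is a direct summand of $R\pi_*\cA$. By relative duality \cite{RRV71}, $R\mathcal Hom(\cM^p,K_X)$ is then a direct summand of
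\[
R\mathcal Hom(R\pi_*\cA,K_X)\simeq R\pi_*(K_Y\otimes\cA^*),
\]
which is concentrated in degree zero. Hence $\mathcal Ext^m(\cM^p,\cO_X)=0$ for all $m>0$. As $X$ is smooth, $\cM^p$ is locally free.

\step{Step 3: the exponent is optimal.}
Take the example of Proposition \ref{ex} for $f=y^3-x^3$ on $\bC^2$. There $\sigma_i=1-\lambda=\frac23+2\kappa$, and $\kappa>0$ can be arbitrarily small. We may take $e^{-\psi}=Q(s_0,s_0)$, which is comparable to $(|x|+|y|)^{-6\kappa}$. Therefore
\[
e^{-\psi}\prod_i|f_i|^{-2\sigma_i}\le C|f|^{-2(\frac23+3\kappa)}.
\]
The function $|f|^{-2\mu}$ is locally integrable for $\mu<\frac23$. Given $c<1$, the $c$-th power of the left side is thus integrable for small $\kappa$. Yet $F^0_\ba/F^1_\ba$ is not locally free.
\end{proof}

\subsection{Proof of Corollary \ref{D}}
Let $d=\dim Z-\dim X$, and let $V$ be the variation on $U$ defined by the cohomology of degree $d+m$ of the fibers. Then $F^d=E^d$ is the restriction of $R^mg_*K_{Z/X}$ to $U$. Take a global log resolution $\pi:Y\to X$ as in \S\ref{sec:Del}. Let $Z'$ be a resolution of the main component of $Z\times_XY$ which is an isomorphism over $U$, and let $g':Z'\to Y$ be the projection.

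By \cite[Theorem 2.6]{Kol86}, $R^mg'_*K_{Z'/Y}$ is the extension of $F^d$ inside the Deligne extension with residue eigenvalues in $(-1,0]$. In our notation this is $\cP_{<B}E^d$. By \cite[Theorem 3.4]{Kol86}, we have $\pi_*R^mg'_*K_{Z'}=R^m(\pi g')_*K_{Z'}$. The latter sheaf is $R^mg_*K_Z$, since $Z$ is smooth.

Near a point of $D$, take the frame of Proposition \ref{ab}, with $\ba$ chosen so that all $\beta_{k,i}\in[0,1)$. Put $\Delta_k=\sum_i\beta_{k,i}D_i$. By \eqref{frame}, $\cP_{<B}E^d=\bigoplus\cO_Y(-\lfloor\pi^*\Delta_k\rfloor)e_k$, the sum being over the $e_k$ that lie in $F^d$. Hence
\[
R^mg_*K_{Z/X}\simeq\bigoplus_k\pi_*\cO_Y(K_{Y/X}-\lfloor\pi^*\Delta_k\rfloor)=\bigoplus_k\mathcal J(\Delta_k).
\]
In the unipotent case all $\Delta_k$ vanish, and the sheaf is free.\qed

\end{document}
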